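# The separable Ky Fan relation for any number of summands and factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M=\sum_{j=1}^m\bigotimes_{i=1}^n A_{ji}$ with $A_{ji}\ge0$, and let $\mu=\sum_j\bigotimes_i\lambda(A_{ji})$. The majorization $\lambda(M)\prec\mu$ is known when $m\le2$ or $n\le2$, and it can fail as soon as $m,n\ge3$. We prove that for all $m$ and $n$ it holds catalytically: $\lambda(M)\otimes c\prec\mu\otimes c$ for some positive summable sequence $c$. The main step is to prove the corresponding inequalities for the determinant, the von Neumann entropy and every Rényi entropy, and to find when the entropy inequalities are equalities. We obtain the analogous inequality for arbitrary matrices in every Schatten norm. We also give the sharp lower majorization bound for $m=2$ and prove the entropic spin alignment conjecture for three particles.

## 1. Introduction

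We write $\lambda(A)$ for the eigenvalues of a Hermitian matrix and $s(T)$ for the singular values of a square matrix, both in nonincreasing order. Put $A^\downarrow=\operatorname{diag}\lambda(A)$. Let $\sigma_k(\xi)$ be the sum of the $k$ largest entries of $\xi$. Then $\xi\prec\eta$ means that $\sigma_k(\xi)\le\sigma_k(\eta)$ for all $k$ and that the total sums agree. We use the same definition for nonnegative summable sequences, padding with zeros when needed. We write $S(M)=-\operatorname{tr}M\log M$ and $H(\xi)=-\sum_r\xi_r\log\xi_r$.

Let $A_{ji}$, for $j\in[m]$ and $i\in[n]$, be nonzero positive semidefinite matrices on $\mathbb C^{d_i}$. Set
$$
M=\sum_{j=1}^m\bigotimes_{i=1}^nA_{ji},\qquad \mu=\sum_{j=1}^m\bigotimes_{i=1}^n\lambda(A_{ji}).
$$
Thus $\mu_x=\sum_j\prod_i\lambda_{x_i}(A_{ji})$ for $x\in\prod_i[d_i]$, and $\operatorname{tr}M=\sum_x\mu_x$.

Call the family **aligned** if for each $i$ there is a unitary $U_i$ with $U_iA_{ji}U_i^*=A_{ji}^\downarrow$ for all $j$. In that case $\mu$ is the spectrum of $M$.

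### Known results

The separable Ky Fan relation is
$$
\lambda(M)\prec\mu. \tag{1}
$$

- For $n=1$ it is Ky Fan's theorem [4].
- Alhejji [1] proved it for $m=n=2$.
- Alhejji and Kelson-Packer [2] proved it for $m=2$ and all $n$.
- Wolf and Zhou [12] proved it for $n=2$ and all $m$. They also proved its weak-majorization analogue for singular values of arbitrary matrices.
- It fails for $m=n=3$, and hence for all $m,n\ge3$. The example in [2] follows one of Song and Chen [9].

So (1) itself cannot be extended to any further pair $(m,n)$. This leaves open whether the entropy inequalities that motivated it hold for $m,n\ge3$, and whether some form of majorization does. Traces of integer powers can be handled by expanding the power, as Alhejji and Knill [3] did for spin alignment. That method gives neither noninteger powers nor the von Neumann entropy.

### New results

**Theorem 1.** For all $m$, $n$ and $d_1,\dots,d_n$ the following hold.

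**(a)** $\det(tI+M)\ge\prod_x(t+\mu_x)$ for every $t\ge0$.

**(b)** For real $p$,
$$
\operatorname{tr}M^p\le\sum_x\mu_x^p\quad(p>1),\qquad
\operatorname{tr}M^p\ge\sum_x\mu_x^p\quad(0<p<1),\qquad S(M)\ge H(\mu).
$$

**(c)** If the family is aligned, all inequalities in (b) are equalities. Otherwise all of them are strict.

**(d)** There is a finite or countably infinite sequence $c$ of positive numbers with sum $1$ such that
$$
\lambda(M)\otimes c\prec\mu\otimes c .
$$
If $\operatorname{rank}M$ exceeds the number of nonzero entries of $\mu$, then $c$ can be chosen finite.

In particular, among mixtures of product states with prescribed weights and local spectra, the aligned mixture minimizes the Rényi entropy of every order in $[0,\infty]$. The endpoint orders follow by taking limits. By the example in [2], the catalyst $c$ in (d) cannot be omitted.

**Theorem 2.** For arbitrary complex $d_i\times d_i$ matrices $T_{ji}$, all $m,n$, and all $1\le p\le\infty$, the Schatten $p$-norm satisfies
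$$
\Big\|\sum_{j=1}^m\bigotimes_{i=1}^nT_{ji}\Big\|_p\le\Big\|\sum_{j=1}^m\bigotimes_{i=1}^ns(T_{ji})\Big\|_{\ell_p}. \tag{2}
$$

For two summands we make the theorem of [2] two-sided. Let $\lambda^\uparrow$ list eigenvalues in nondecreasing order.

**Theorem 3.** For positive semidefinite $A_i,B_i$ on $\mathbb C^{d_i}$,
$$
\bigotimes_i\lambda(A_i)+\bigotimes_i\lambda^\uparrow(B_i)\prec\lambda\Big(\bigotimes_iA_i+\bigotimes_iB_i\Big),
$$
$$
\bigotimes_i\lambda(A_i)-\bigotimes_i\lambda(B_i)\prec\lambda\Big(\bigotimes_iA_i-\bigotimes_iB_i\Big).
$$

Both bounds are attained by diagonal matrices. For $n=1$ they are Lidskii's relations.

The last result allows entangled summands. Let $Q=\operatorname{diag}(q_1,\dots,q_d)$ with $q_1\ge\dots\ge q_d\ge0$. For each $J\subseteq[n]$, let $\rho_J\ge0$ act on the tensor factors (sites) in $J$, with $\rho_\emptyset$ a scalar. Put $p_J=\operatorname{tr}\rho_J$ and
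$$
N=\sum_J\rho_J\otimes Q^{\otimes J^c},\qquad N^\circ=\sum_Jp_J\,(e_1e_1^*)^{\otimes J}\otimes Q^{\otimes J^c}.
$$
The spin alignment conjecture of Leditzky, Leung, Siddhu, Smith and Smolin [7] says that $S(N)\ge S(N^\circ)$. It is known for $n\le2$ [1]. Its majorization version fails for $n=3$ [9]. Theorem 1 proves the conjecture for every $n$ when each $\rho_J$ is fully separable.

**Theorem 4.** Suppose that every site belongs to at most three of the sets $J\ne[n]$ with $\rho_J\neq0$. Then $\det(tI+N)\ge\det(tI+N^\circ)$ for all $t>0$, and $S(N)\ge S(N^\circ)$. The hypothesis is automatic for $n=3$, so the spin alignment conjecture holds for three particles in every dimension.

### Method

We prove a determinant inequality that aligns one site while the other factors are arbitrary. Integrating it gives the exponents $p\le2$. To pass beyond $2$, we apply the non-Hermitian form of that result to $MP$, where $P$ is a product projection.

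Shifted log-determinants were used as a substitute for majorization by Song, Wang, Tomamichel and Fang [10], for outputs of depolarizing channels. They note that this ordering implies the entropy inequality and the inequalities for $1<p\le2$, but does not in general imply those for larger $p$. Other borrowed ideas are credited where they are used.

We often use the staircase decomposition of a positive semidefinite $d\times d$ matrix:
$$
A=\sum_{r=1}^d\alpha_rP_r,\qquad\lambda(A)=\sum_{r=1}^d\alpha_r\lambda(P_r),\qquad\alpha_r=\lambda_r(A)-\lambda_{r+1}(A)\ge0. \tag{3}
$$
Here $\lambda_{d+1}=0$, and $P_r$ projects onto the first $r$ vectors of an ordered eigenbasis.

## 2. Aligning one site

**Lemma 5.** Let $A_j\ge0$ act on $\mathbb C^d$, and let $X_j\ge0$ act on another finite-dimensional space. Then
$$
\det\Big(\sum_jA_j\otimes X_j\Big)\ge\prod_{r=1}^d\det\Big(\sum_j\lambda_r(A_j)X_j\Big)=\det\Big(\sum_jA_j^\downarrow\otimes X_j\Big).
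$$

For two summands and scalar $X_j$, this is Fiedler's inequality [5].

*Proof.* Put $Y_r=\sum_j\lambda_r(A_j)X_j$. By adding a summand $I\otimes\varepsilon I$ and letting $\varepsilon\to0$ at the end, we may assume $Y_d>0$. Write $A_j=\sum_r\alpha_{jr}P_{jr}$ as in (3), and define
$$
K_r=\sum_j\alpha_{jr}P_{jr}\otimes X_j,\qquad Z_r=\sum_j\alpha_{jr}X_j,\qquad L_r=K_r+\dots+K_d .
$$
Then $L_1=\sum_jA_j\otimes X_j$, $L_d=I\otimes Y_d$ and $Y_r=Z_r+\dots+Z_d$. Since $P_{jr}$ is a projection of rank $r$,
$$
0\le K_r\le I\otimes Z_r,\qquad\operatorname{tr}_{\mathbb C^d}K_r=rZ_r .
$$
Hence for $r<d$ and $0\le\theta\le1$,
$$
0<L_{r+1}+\theta K_r\le I\otimes(Y_{r+1}+\theta Z_r).
$$
Put $\ell_r=\log\det Y_r$. Inversion reverses the operator order, so
$$
\begin{aligned}
\log\det L_r-\log\det L_{r+1}
&=\int_0^1\operatorname{tr}\big[K_r(L_{r+1}+\theta K_r)^{-1}\big]\,d\theta\\
&\ge\int_0^1\operatorname{tr}\big[K_r\,\big(I\otimes(Y_{r+1}+\theta Z_r)^{-1}\big)\big]\,d\theta\\
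&=r\int_0^1\operatorname{tr}\big[Z_r(Y_{r+1}+\theta Z_r)^{-1}\big]\,d\theta
=r(\ell_r-\ell_{r+1}).
\end{aligned}
$$
Summing over $r$ gives
$$
\log\det L_1\ge d\,\ell_d+\sum_{r<d}r(\ell_r-\ell_{r+1})=\sum_{r=1}^d\ell_r .\qquad\square
$$

**Proof of Theorem 1(a).** Regard $tI$ as one more tensor product. Apply Lemma 5 at site $i$, with $X_j$ the tensor product of the other factors. It shows that replacing every $A_{ji}$ at this site by $A_{ji}^\downarrow$ does not increase $\det(tI+M)$. Doing this for $i=1,\dots,n$ turns $M$ into $\operatorname{diag}\mu$. $\square$

## 3. Entropy and exponents up to 2

For $t>0$ let
$$
D(t)=\operatorname{tr}\log(I+M/t)-\sum_x\log(1+\mu_x/t).
$$
This function is continuous, and it is nonnegative by (a). It vanishes identically only if $\lambda(M)$ is a rearrangement of $\mu$.

For $z\ge0$ we have the absolutely convergent integrals
$$
\begin{aligned}
\int_0^\infty\log(1+z/t)\,t^{p-1}\,dt&=\kappa_pz^p&&(0<p<1),\\
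\int_0^\infty\Big(\log(1+z/t)-\frac z{1+t}\Big)\,dt&=z-z\log z,\\
\int_0^\infty\Big(\frac zt-\log(1+z/t)\Big)\,t^{p-1}\,dt&=\kappa_pz^p&&(1<p<2),
\end{aligned}
$$
with constants $\kappa_p>0$. The first and third follow by scaling $t$, and the second by direct integration.

Sum each identity over the eigenvalues of $M$, and subtract its sum over the entries of $\mu$. The terms linear in $z$ cancel because $\operatorname{tr}M=\sum_x\mu_x$. This gives
$$
0\le\int_0^\infty D(t)\,t^{p-1}\,dt=
\begin{cases}
\kappa_p\big(\operatorname{tr}M^p-\sum_x\mu_x^p\big),&0<p<1,\\
S(M)-H(\mu),&p=1,\\
\kappa_p\big(\sum_x\mu_x^p-\operatorname{tr}M^p\big),&1<p<2.
\end{cases} \tag{4}
$$
This proves (b) for the entropy and for $p<2$. The case $p=2$ follows by continuity.

The next step is the Cauchy–Schwarz argument used by Wolf and Zhou [12].

**Lemma 6.** Fix $p\ge1$. If (2) holds for all positive semidefinite families, then it holds for all families.

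*Proof.* Let $T_j=\bigotimes_iT_{ji}$, with polar decomposition $T_j=U_j|T_j|$. Let $R$ be the block row with blocks $U_j|T_j|^{1/2}$, and let $C$ be the block column with blocks $|T_j|^{1/2}$. Then
$$
RC=\sum_jT_j,\qquad RR^*=\sum_j\bigotimes_i|T_{ji}^*|,\qquad C^*C=\sum_j\bigotimes_i|T_{ji}| .
$$
Hölder's inequality gives $\|RC\|_p\le\|RR^*\|_p^{1/2}\|C^*C\|_p^{1/2}$. Both $|T_{ji}|$ and $|T_{ji}^*|$ have eigenvalues $s(T_{ji})$. So both $\|RR^*\|_p$ and $\|C^*C\|_p$ are at most the right side of (2). $\square$

Thus (2) is established for $1\le p\le2$.

## 4. All exponents, and the equality case

In this section, products of vectors and inequalities between vectors are entrywise.

**Lemma 7.** Let $1\le q\le2$. Let $W=\bigotimes_iW_i$ with arbitrary $d_i\times d_i$ matrices $W_i$, and put $\omega=\bigotimes_is(W_i)$. Then
$$
|\operatorname{tr}(WM^q)|\le\sum_x\omega_x\mu_x^q .
$$

*Proof.* **Projections.** First let $W=P=\bigotimes_iP_i$, where the $P_i$ are orthogonal projections. Put $\pi=\bigotimes_i\lambda(P_i)$, a vector of zeros and ones.

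Choose an orthonormal basis $(v_k)$ of the range of $P$ consisting of eigenvectors of $PM^2P$. Since $z\mapsto z^{q/2}$ is concave, Jensen's inequality gives
$$
\operatorname{tr}(PM^q)=\sum_k\langle v_k,M^qv_k\rangle\le\sum_k\langle v_k,M^2v_k\rangle^{q/2}=\operatorname{tr}(PM^2P)^{q/2}=\|MP\|_q^q .
$$
Now $MP=\sum_j\bigotimes_i(A_{ji}P_i)$, so (2) applies with exponent $q$. Also
$$
s(A_{ji}P_i)\le\lambda(A_{ji})\,\lambda(P_i),
$$
because multiplying by $P_i$ increases no singular value and leaves rank at most $\operatorname{rank}P_i$. Therefore
$$
\operatorname{tr}(PM^q)\le\sum_x\nu_x^q,\qquad\text{where}\quad\nu:=\sum_j\bigotimes_is(A_{ji}P_i)\le\pi\mu . \tag{5}
$$
Since $\pi_x^q=\pi_x$, this proves the claim for $P$.

**Positive factors.** If all $W_i\ge0$, expand each of them by (3). This writes $W$ as a nonnegative combination of product projections, and $\omega$ as the same combination of their vectors $\pi$. The claim follows by linearity.

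**General factors.** A singular value decomposition of $W$ and the Cauchy–Schwarz inequality give
$$
|\operatorname{tr}(WM^q)|\le\big(\operatorname{tr}|W|M^q\big)^{1/2}\big(\operatorname{tr}|W^*|M^q\big)^{1/2}.
$$
Apply the previous case to $|W|=\bigotimes_i|W_i|$ and $|W^*|=\bigotimes_i|W_i^*|$. $\square$

**Proof of Theorem 1(b) for $p\ge2$.** Write $p=k+q$ with an integer $k\ge1$ and $1\le q<2$. Expand every $A_{ji}$ by (3) and discard the terms with zero coefficient. This gives finite sums
$$
M=\sum_\gamma w_\gamma P_\gamma,\qquad\mu=\sum_\gamma w_\gamma\pi^\gamma, \tag{6}
$$
where $w_\gamma>0$, each $P_\gamma=\bigotimes_iP_{\gamma i}$ is a product of nonzero projections, and $\pi^\gamma=\bigotimes_i\lambda(P_{\gamma i})$.

The matrix $P_{\gamma_1i}\cdots P_{\gamma_ki}$ is a contraction whose rank is at most the smallest rank of its factors. Hence
$$
\bigotimes_is(P_{\gamma_1i}\cdots P_{\gamma_ki})\le\pi^{\gamma_1}\cdots\pi^{\gamma_k}.
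$$
Expand $M^k$ and apply Lemma 7 to each term:
$$
\begin{aligned}
\operatorname{tr}M^p&\le\sum_{\gamma_1,\dots,\gamma_k}w_{\gamma_1}\cdots w_{\gamma_k}\,\big|\operatorname{tr}(P_{\gamma_1}\cdots P_{\gamma_k}M^q)\big|\\
&\le\sum_{\gamma_1,\dots,\gamma_k}w_{\gamma_1}\cdots w_{\gamma_k}\sum_x\pi_x^{\gamma_1}\cdots\pi_x^{\gamma_k}\mu_x^q
=\sum_x\mu_x^{k+q}.
\end{aligned} \tag{7}
$$
This completes the proof of (b). $\square$

**Proof of Theorem 2.** For $1\le p<\infty$, combine Theorem 1(b) and the identity $\operatorname{tr}M=\sum_x\mu_x$ with Lemma 6. Then let $p\to\infty$. $\square$

**Proof of Theorem 1(c).** The aligned case is clear, so assume the family is not aligned.

Fix a site $i$. If the ranges of the projections $P_{\gamma i}$ in (6) form a chain, then one orthonormal basis puts them all in the form $\operatorname{diag}(1,\dots,1,0,\dots,0)$. No factor is zero, so every projection occurring with positive coefficient in the decomposition (3) of some $A_{ji}$ is among the $P_{\gamma i}$. This basis therefore turns every $A_{ji}$ into $A_{ji}^\downarrow$.

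Since the family is not aligned, there must be a site $i$ and indices $\beta,\gamma$ such that neither of the ranges of $P_{\beta i}$ and $P_{\gamma i}$ contains the other. Let $r$ be the smaller of their ranks. Then
$$
s_r(P_{\beta i}P_{\gamma i})<1 .
$$
Indeed, otherwise this product would preserve norms on an $r$-dimensional subspace. That subspace would lie in both ranges, and so the ranges would be nested.

Apply (5) to the representation (6), with $P=P_\gamma$. Let $x$ have $x_i=r$ and all other coordinates equal to $1$. The summand $\beta$ contributes strictly less than $w_\beta$ to $\nu_x$, and it contributes exactly $w_\beta$ to $\pi_x^\gamma\mu_x$. Thus $\nu_x<\pi^\gamma_x\mu_x$, and
$$
\operatorname{tr}(P_\gamma M^q)<\sum_y\pi_y^\gamma\mu_y^q .
$$
The term $\gamma_1=\dots=\gamma_k=\gamma$ therefore makes (7) strict for every $p\ge2$.

In particular, $\lambda(M)$ is not a rearrangement of $\mu$, so $D\not\equiv0$. By (4), the remaining inequalities in (b) are also strict. $\square$

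## 5. Catalytic majorization

For finite vectors $\xi,\eta$ with positive entries and equal sums, define
$$
F_{\xi,\eta}(p)=\frac{\sum_r\eta_r^p-\sum_r\xi_r^p}{1-2^{1-p}}\qquad(p>0).
$$
At $p=1$ we use the continuous extension, whose value is $(H(\xi)-H(\eta))/\log2$. We need the following case of the theorem of Turgut [11] and Klimesh [6].

> **Theorem (Klimesh–Turgut).** If $\xi$ has more entries than $\eta$ and $F_{\xi,\eta}(p)>0$ for all $p>0$, then $\xi\otimes c\prec\eta\otimes c$ for some finite vector $c$ with positive entries.

The general theorem also has conditions for $p\le0$. They hold automatically here, because after padding $\eta$ has a zero entry and $\xi$ has none.

We extend this to vectors of equal length, at the cost of an infinite catalyst.

**Lemma 8.** Suppose that $\xi$ has at least as many entries as $\eta$, and that $F_{\xi,\eta}(p)>0$ for all $p>0$. Then $\xi\otimes c\prec\eta\otimes c$ for some positive summable sequence $c$.

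*Proof.* Write $F=F_{\xi,\eta}$. Its numerator is a finite exponential sum that is positive for $p>1$. So $F(p)\sim Ca^p$ as $p\to\infty$, for some $C,a>0$. By continuity and positivity, $\inf_{p\ge1/2}F(p)^{1/p}>0$. Choose $\delta>0$ strictly below this infimum.

Let $u=(\delta/2,\delta/2)$, $v=(\delta)$ and $\tau=(1/4,1/4)$. With $\oplus$ denoting concatenation, put
$$
\xi'=\xi\oplus v\oplus(u\otimes\tau),\qquad\eta'=\eta\oplus u\oplus(v\otimes\tau).
$$
These vectors have equal sums. We added five entries to $\xi$ and four to $\eta$, so $\xi'$ is strictly longer than $\eta'$. A direct computation gives
$$
F_{\xi',\eta'}(p)=F(p)-\delta^p\,(1-2^{1-2p}).
$$
For $p\le1/2$ this is positive because $1-2^{1-2p}\le0$. For $p\ge1/2$ it is positive by the choice of $\delta$.

The Klimesh–Turgut theorem gives a finite $c_0$ with $\xi'\otimes c_0\prec\eta'\otimes c_0$. Put $c_l=c_0\otimes\tau^{\otimes l}$ and $c=\bigoplus_{l\ge0}c_l$. The sequence $c$ is summable, since the entries of $\tau$ sum to $1/2$.

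Fix $t>0$, and let $\Phi_t(z)=\sum_r(z_r-t)_+$. This function is additive under concatenation and monotone under majorization of finite vectors. Since $u\prec v$,
$$
h_l:=\Phi_t(v\otimes c_l)-\Phi_t(u\otimes c_l)\ge0 .
$$
Moreover $h_l=0$ for large $l$, since then all the entries involved are below $t$.

Tensoring with a positive vector preserves majorization, so $\xi'\otimes c_l\prec\eta'\otimes c_l$. Applying $\Phi_t$ and rearranging gives
$$
\Phi_t(\eta\otimes c_l)-\Phi_t(\xi\otimes c_l)\ge h_l-h_{l+1}.
$$
Summing over $l$ yields $\Phi_t(\eta\otimes c)-\Phi_t(\xi\otimes c)\ge h_0\ge0$.

This holds for every $t>0$. For a positive summable sequence $z$ we have $\sigma_k(z)=\min_{t>0}\,(kt+\Phi_t(z))$. Hence $\sigma_k(\xi\otimes c)\le\sigma_k(\eta\otimes c)$ for all $k$. The total sums also agree. $\square$

**Proof of Theorem 1(d).** If the family is aligned, take $c=(1)$. Otherwise let $\xi$ and $\eta$ list the nonzero entries of $\lambda(M)$ and $\mu$.

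By (b) and (c), $F_{\xi,\eta}>0$ on $(0,\infty)$. Letting $p\to0$ in (b) shows that $\xi$ has at least as many entries as $\eta$. If it has more, apply the Klimesh–Turgut theorem. Otherwise apply Lemma 8. Finally, normalize $c$. $\square$

## 6. The lower bound for two summands

We prove a more general statement by adapting the classical subspace argument of Hersch and Zwahlen [8].

For each $i$, let $(a_{ir})_r$ and $(b_{ir})_r$ be orthonormal bases of $\mathbb C^{d_i}$. Put $a_x=\bigotimes_ia_{ix_i}$ and $b_x=\bigotimes_ib_{ix_i}$. Let the real array $\alpha_x$ be nonincreasing in each coordinate of $x$, and let $\beta_x$ be nondecreasing in each coordinate. We claim that
$$
\alpha+\beta\prec\lambda(X+Y),\qquad\text{where}\quad X=\sum_x\alpha_xa_xa_x^*,\quad Y=\sum_x\beta_xb_xb_x^*. \tag{8}
$$

*Proof of (8).* The total sums agree. By continuity we may assume that the bases are in general position, in the sense that
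$$
\operatorname{span}(a_{i1},\dots,a_{i,r-1})\cap\operatorname{span}(b_{ir},\dots,b_{id_i})=0\qquad\text{for all }i,r .
$$
By a dimension count, there is a nonzero vector
$$
f_{ir}\in\operatorname{span}(a_{i1},\dots,a_{ir})\cap\operatorname{span}(b_{ir},\dots,b_{id_i}).
$$
By general position, its $a_{ir}$-coefficient is nonzero. So $(f_{ir})_r$ is a basis, and the vectors $f_x=\bigotimes_if_{ix_i}$ are linearly independent.

In the product order, $f_x$ lies in both $\operatorname{span}\{a_y:y\le x\}$ and $\operatorname{span}\{b_y:y\ge x\}$. It therefore lies in the spectral subspace of $X$ for $[\alpha_x,\infty)$, and in that of $Y$ for $[\beta_x,\infty)$.

Let $\Gamma$ be any set of $k$ indices, and let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{f_x:x\in\Gamma\}$. Apply Gram–Schmidt to these vectors in order of nonincreasing $\alpha_x$. The unit vector produced from $f_x$ still lies in the spectral subspace of $X$ for $[\alpha_x,\infty)$. Hence $\operatorname{tr}\Pi X\ge\sum_{x\in\Gamma}\alpha_x$. Ordering by $\beta_x$ instead gives $\operatorname{tr}\Pi Y\ge\sum_{x\in\Gamma}\beta_x$.

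Ky Fan's maximum principle now yields
$$
\sigma_k(\lambda(X+Y))\ge\operatorname{tr}\Pi(X+Y)\ge\sum_{x\in\Gamma}(\alpha_x+\beta_x).
$$
Maximizing over $\Gamma$ proves (8). $\square$

**Proof of Theorem 3.** Take $X=\bigotimes_iA_i$, with the eigenbases of the $A_i$ in nonincreasing order. For the first relation take $Y=\bigotimes_iB_i$, with the eigenbases of the $B_i$ in nondecreasing order. For the second take $Y=-\bigotimes_iB_i$, with the eigenbases of the $B_i$ in nonincreasing order. $\square$

## 7. Entangled summands

As in [10], we combine Sylvester's determinant identity with concavity of $\log\det$. Here the $\rho_J$ need not be marginals of a common state, and we handle this by an extreme point argument.

**Proof of Theorem 4.** The entropy inequality follows from the determinant inequality exactly as in (4). We prove the determinant inequality by induction on $n$. The case $n=0$ is trivial. Let $n\ge1$ and fix $t>0$.

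**Step 1: remove the term $J=[n]$.** Write $N=N_0+\rho$ with $\rho=\rho_{[n]}$. The triangle inequality gives
$$
\|N_0\|_\infty\le\Lambda:=\sum_{J\ne[n]}p_J\,q_1^{\,n-|J|},
$$
and $\Lambda$ is the eigenvalue of $N_0^\circ$ on $e_1^{\otimes n}$. Therefore
$$
\frac{\det(tI+N)}{\det(tI+N_0)}=\det\big(I+\rho^{1/2}(tI+N_0)^{-1}\rho^{1/2}\big)\ge1+\frac{p_{[n]}}{t+\Lambda}=\frac{\det(tI+N^\circ)}{\det(tI+N_0^\circ)} .
$$
So we may assume $\rho_{[n]}=0$.

Each $\rho_J$ is a convex combination of matrices $\psi_J\psi_J^*$ with $\|\psi_J\|^2=p_J$. Since $\log\det$ is concave and $N^\circ$ depends only on the $p_J$, we may also assume $\rho_J=\psi_J\psi_J^*$.

**Step 2: split off site 1.** Let $\mathcal J=\{J:1\in J,\ p_J>0\}$, so that $|\mathcal J|\le3$. Write
$$
N=Q\otimes Y+VV^*,\qquad Y=\sum_{J\not\ni1}\rho_J\otimes Q^{\otimes(J^c\setminus\{1\})},
$$
where $V$ is the block row with blocks $\psi_J\otimes(Q^{1/2})^{\otimes J^c}$, for $J\in\mathcal J$. If $\mathcal J$ is empty, the induction hypothesis applied to the blocks $q_rY$ finishes the proof. Assume it is nonempty.

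For $G\ge0$ on $\mathbb C^d$, define
$$
\varphi(G)=\log\det\Big(I+V^*\big(G\otimes(tI+q_1Y)^{-1}\big)V\Big).
$$
This function is continuous and concave. Sylvester's identity and the bound $Q\otimes Y\le I\otimes q_1Y$ give
$$
\log\det(tI+N)\ge\sum_{r=1}^d\log\det(tI+q_rY)+\varphi(I). \tag{9}
$$

**Step 3: replace $I$ by a matrix of rank one.** For $J\in\mathcal J$, let $\rho_J^{(1)}$ be the marginal of $\rho_J$ on site 1. Let $E$ be the projection onto the range of $\sum_{J\in\mathcal J}\rho_J^{(1)}$. Then $(E\otimes I)V=V$, so $\varphi(I)=\varphi(E)$. Consider
$$
\mathcal C=\big\{G\ge0:\ G=EGE,\ \ \operatorname{tr}(G\rho_J^{(1)})=p_J\text{ for all }J\in\mathcal J\big\}.
$$
This set is convex and contains $E$. It is compact because $\sum_J\rho_J^{(1)}$ is positive definite on the range of $E$. So $\varphi$ attains its minimum over $\mathcal C$ at an extreme point $G$.

Suppose $G$ had rank at least 2. The Hermitian matrices supported on its range would then form a real space of dimension at least 4. Since $|\mathcal J|\le3$, some nonzero $\Delta$ in that space would satisfy $\operatorname{tr}(\Delta\rho_J^{(1)})=0$ for all $J\in\mathcal J$. Then $G\pm\varepsilon\Delta\in\mathcal C$ for small $\varepsilon$, contradicting extremality.

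Hence $G=gg^*$ for some $g\in\mathbb C^d$, and $\varphi(I)\ge\varphi(gg^*)$.

**Step 4: apply the induction hypothesis.** Put $V_g=(g^*\otimes I)V$. By (9) and Sylvester's identity,
$$
\det(tI+N)\ge\det(tI+q_1Y+V_gV_g^*)\prod_{r=2}^d\det(tI+q_rY). \tag{10}
$$
Here
$$
V_gV_g^*=\sum_{J\in\mathcal J}\chi_J\chi_J^*\otimes Q^{\otimes J^c},\qquad\chi_J=(g^*\otimes I)\psi_J,
$$
and $\|\chi_J\|^2=\operatorname{tr}(gg^*\rho_J^{(1)})=p_J$.

Thus $q_1Y+V_gV_g^*$ and $q_2Y,\dots,q_dY$ have the same form as $N$, on the sites $2,\dots,n$. Each of these sites still lies in at most three sets with nonzero weight. The aligned versions of these $d$ operators are exactly the diagonal blocks of $N^\circ$ with respect to site 1. By the induction hypothesis, the right side of (10) is at least $\det(tI+N^\circ)$. $\square$

## 8. What remains open

We do not know whether the catalyst in Theorem 1(d) can always be taken finite. We also do not settle the spin alignment conjecture for arbitrary entangled $\rho_J$ when $n\ge4$.
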